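\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Hm}{\mathcal H}
\newcommand{\G}{\mathbf G}
\newcommand{\jj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^\eps}
\newcommand{\Qe}{Q^\eps}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dmu}{\dd\mu^\eps}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Direct Homogenization on Irregularly Perforated Domains}
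\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quasilinear parabolic equation with a nonlinear Robin condition on a domain perforated by a stationary ergodic Boolean model. Heida, Jahnel and Vu derived a homogenized equation by regularizing the geometry and left open whether the solutions on the original domains converge. We prove that they converge strongly whenever the unperforated phase is connected and the Robin nonlinearity satisfies a one-sided bound. The effective conductivity may be degenerate. For monotone nonlinearities the bound is necessary at this level of generality. For the subcritical Poisson model the answer depends on the dimension. In the plane, homogenization holds for every Lipschitz nonlinearity. In every higher dimension it fails, even for a linear problem.
\end{abstract}

\tableofcontents

\section*{Introduction}

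Linear problems on randomly perforated domains can be homogenized with almost no regularity of the holes. This goes back to Zhikov \cite{Z93}, see also \cite{JKO,ZP} and, for degenerate effective matrices in a discrete setting, \cite{F}. Nonlinear problems require strong convergence, which is usually obtained from uniformly bounded extension operators. These exist for minimally smooth holes of bounded size \cite{GK,PP}, and they also underlie recent periodic results on nonlinear Robin conditions \cite{DKT}. Heida \cite{H1,H2,H3} treats rougher geometries with extension and trace operators that lose integrability, under moment conditions on the geometry.

The closest earlier work is that of Heida, Jahnel and Vu \cite{HJV}. They perforate a domain $Q\subset\R^d$ by balls of radius $\eps r$ centered at the points of $\eps\X$, where $\X$ is a stationary ergodic point process. On the resulting domain $\Qe$, with inner boundary $\Gamma^\eps$, and for $I=[0,T]$, they study
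\begin{equation}\label{eq:micro}
\begin{aligned}
\partial_t\ue-\Div\big(A(\ue)\nabla\ue\big)&=f&&\text{in }I\times\Qe,\\
A(\ue)\nabla\ue\cdot\nu&=\eps h(\ue)&&\text{on }I\times\Gamma^\eps,\\
A(\ue)\nabla\ue\cdot\nu&=0&&\text{on }I\times\partial Q,
\end{aligned}
\end{equation}
with $\ue(0)=u_0$ and Lipschitz continuous $h$. The expected limit solves
\begin{equation}\label{eq:hom}
\begin{aligned}
\theta\,\partial_tu-\Div\big(A(u)\A\nabla u\big)&=\theta f+\sigma h(u)&&\text{in }I\times Q,\\
A(u)\A\nabla u\cdot\nu&=0&&\text{on }I\times\partial Q,
\end{aligned}
\end{equation}
with $u(0)=u_0$. Here $\theta$ is the volume fraction, $\sigma$ the surface density and $\A$ the effective conductivity. Their main result \cite[Theorem 13]{HJV} is indirect. They delete the irregular holes, let $\eps\to0$, and restore the holes afterwards. If $\A$ is positive definite, which they call statistical connectedness, this leads to \eqref{eq:hom} along subsequences. They leave open whether $\ue$ itself converges and suggest that statistical connectedness might suffice \cite[Remark 15]{HJV}.

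We settle this question. Statistical connectedness turns out to be neither necessary nor sufficient.
\begin{enumerate}
\item If $\sgn(s)h(s)$ is bounded above, then $\ue\to u$ strongly and uniformly in time. The only geometric hypothesis is that the unperforated phase is connected (Theorem \ref{thm:main}).
\item If $h(s)\to\infty$ as $s\to\infty$, however slowly, then convergence fails for some process that satisfies all hypotheses of \cite{HJV} (Theorem \ref{thm:sharp}).
\item For the subcritical Poisson process, the motivating example of \cite{HJV}, convergence holds for all Lipschitz $h$ if and only if $d=2$. For $d\ge3$ and $h(s)=s$, the solutions of the heat equation with $u_0=1$ tend to infinity in measure at every positive time (Theorem \ref{thm:poisson}).
\end{enumerate}
The role of the dimension has a heuristic explanation. A neck of width $w$ between $d$ balls has conductance of order $w^{d-3/2}$, and the narrowest necks in $\eps^{-1}Q$ have $w\approx\eps^d$. A small cavity behind a neck retains what its walls produce if the conductance is much less than $\eps^2$. This can happen when $d(d-3/2)>2$, that is, when $d\geq3$.

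Our convergence proof uses no compactness. We compare $\ue$ with a two-scale expansion of $u$ by means of the entropies that Otto \cite{O} used to prove $L^1$-contraction. Entropy methods were applied to the homogenization of nonlinear diffusion without holes in \cite{AFS}. The test functions that arise are bounded, and for bounded functions connectedness alone allows us to replace surface integrals by volume integrals. This step follows Zhikov's idea of expressing connectedness through the density of divergences \cite{Z96,ZP}. The counterexamples are random relatives of the classical domains with ``rooms and passages''.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:setting} contains the setting and the results.
\item Sections \ref{sec:geometry}, \ref{sec:averaging} and \ref{sec:limit} provide the geometric facts, the averaging lemma and the solution theory for \eqref{eq:hom}.
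\item Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:sharp} shows that its hypothesis on $h$ is needed.
\item Section \ref{sec:poisson} treats the Poisson process.
\end{itemize}

\section*{Notation}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{itemize}
\item $o$, $B_s(y)$, $B_s(K)$: origin, open ball, open $s$-neighborhood of a set
\item $|K|$, $\Hm^{d-1}$: Lebesgue and Hausdorff measure
\item $\|\cdot\|_p$: norm of $L^p(\Qe)$, or of $L^p(Q)$ in Section \ref{sec:limit}
\item $g(y):=g(\tau_y\omega)$ and $g^\eps(x):=g(x/\eps)$: realizations of a random variable $g$
\item $c,C$: positive constants that may change from line to line and do not depend on $\eps$
\end{itemize}
\end{minipage}}

\section{Setting and main results}\label{sec:setting}

\subsection{Perforated domains}

Fix $d\ge2$, $r>0$ and a bounded Lipschitz domain $Q\subset\R^d$.

\begin{defn}[Boolean model and unperforated phase]
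For a locally finite set $Y\subset\R^d$ of \emph{centers}, let $\Xi Y:=\bigcup_{a\in Y}\overline{B_r(a)}$. Its connected components are the \emph{clusters}. A bounded cluster \emph{encloses} the points in the bounded components of its complement. We write $P_Y$ for the union of the unbounded components of $\R^d\setminus\Xi Y$.
\end{defn}

Thus $P_Y$ is the complement of the filled-up model of \cite{HJV}. Let $\X$ be a nonempty stationary ergodic point process on its canonical space $(\Omega,\Prob)$, with shifts $\tau_y\omega=\omega-y$. We put
\[
\Xi:=\Xi\X,\quad P:=P_\X,\quad\G:=\{o\in P\},\quad\theta:=\Prob(\G),\quad\sigma:=\E\,\Hm^{d-1}\big(\partial P\cap[0,1)^d\big).
\]
By Lemma \ref{lem:boundary}, $\sigma$ is always finite.

\begin{assumption}[Geometry]\label{ass:geo}
Almost surely, $P$ is nonempty and connected. The perforated domain is given in one of two ways.
\begin{enumerate}
\item[(a)] All clusters are bounded and $\Qe:=Q\cap\eps P_{Y^\eps}$. Here $Y^\eps\subset\X$ is obtained by keeping the clusters all of whose centers have distance greater than $2r$ from $\R^d\setminus\eps^{-1}Q$.
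\item[(b)] The clusters are arbitrary and $\Qe:=Q\cap\eps P$.
\end{enumerate}
We set $\Gamma^\eps:=Q\cap\partial\Qe$ and $\mu^\eps:=\eps\Hm^{d-1}|_{\Gamma^\eps}$.
\end{assumption}

\begin{defn}[Fluxes and effective conductivity]
Let $\mathcal D$ be the span of the random variables $\int\chi(y)\,\eta(\tau_{-y}\omega)\dd y$ with $\chi\in C_c^\infty(\R^d)$ and $\eta$ bounded and measurable. Their realizations are smooth with bounded derivatives. Let $j_i$ be the element of least norm in the $L^2(\Omega)^d$-closure of $\{\one_\G(e_i+\nabla\psi):\psi\in\mathcal D\}$, and let $\jj$ be the matrix with columns $j_i$. The \emph{effective conductivity} is $\A:=\E[\jj^{\top}\jj]$.
\end{defn}

Minimality gives $\E[j_i\cdot\nabla\psi]=0$ for $\psi\in\mathcal D$. Hence $\E\jj=\A$, and almost every realization of $j_i$ is divergence free in $\R^d$ and vanishes outside $P$.

In \cite{HJV}, the process is called \emph{admissible} if almost surely all clusters are bounded and no two centers have distance $2r$. The set $P$ is \emph{statistically connected} if $\A$ is positive definite. The domain used there is the one in (a). These two hypotheses imply Assumption \ref{ass:geo}: if $\A\neq0$ then $\theta>0$, and $P$ is connected by Lemma \ref{lem:detour}.

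\subsection{The microscopic and the homogenized problem}

\begin{assumption}[Data, as in \cite{HJV}]\label{ass:data}
We have $u_0\in H^1(Q)$ and $f\in L^2(I\times Q)$. The function $h:\R\to\R$ is Lipschitz with constant $L_h$, and $A:\R\to\R$ is continuous with $0<\inf A\le\sup A<\infty$.
\end{assumption}

By Lemma \ref{lem:boundary}, functions in $H^1(\Qe)$ have traces $\mu^\eps$-almost everywhere. Let $V^\eps$ be the Hilbert space of those whose trace lies in $L^2(\mu^\eps)$. A \emph{weak solution} of \eqref{eq:micro} is a function $\ue\in L^2(I;V^\eps)\cap H^1(I;(V^\eps)^*)$ with $\ue(0)=u_0$ such that, for almost every $t$,
\begin{equation}\label{eq:weak}
\langle\partial_t\ue,\phi\rangle+\int_{\Qe}A(\ue)\nabla\ue\cdot\nabla\phi=\int_{\Qe}f\phi+\int h(\ue)\phi\dmu\qquad\text{for all }\phi\in V^\eps.
\end{equation}
Our results apply to every weak solution. If $\Qe$ is Lipschitz, then $V^\eps=H^1(\Qe)$ and weak solutions exist by the Galerkin method \cite[Section 4.4]{HJV}. This is almost surely the case in Theorems \ref{thm:sharp} and \ref{thm:poisson}.

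Let $\Phi(s):=\int_0^sA$ and $\beta:=\Phi^{-1}$. Since $\A$ may be singular, we use the space $W:=\{\phi\in L^2(Q):\A^{1/2}\nabla\phi\in L^2(Q)^d\}$.

\begin{lem}[Solution of the homogenized problem]\label{lem:hom}
There is a unique $u\in H^1(I;L^2(Q))$ with $\Phi(u)\in L^2(I;W)$ and $u(0)=u_0$ such that, for almost every $t$,
\begin{equation}\label{eq:homweak}
\int_Q\theta\,\partial_tu\,\phi+\int_Q\A^{1/2}\nabla\Phi(u)\cdot\A^{1/2}\nabla\phi=\int_Q\big(\theta f+\sigma h(u)\big)\phi\qquad\text{for all }\phi\in W.
\end{equation}
If $\A$ is positive definite, every weak solution of \eqref{eq:hom} in $L^2(I;H^1(Q))\cap H^1(I;H^1(Q)^*)$ equals $u$.
\end{lem}

The proof is in Section \ref{sec:limit}. In particular, $u$ is the limit found in \cite{HJV}. The initial value $\theta u_0$ written there has to be read as that of $\theta u$, as constant solutions show.

\subsection{Direct homogenization}

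\begin{thm}[Main theorem]\label{thm:main}
Under Assumption \ref{ass:geo}, the following holds almost surely, for all data as in Assumption \ref{ass:data} and all weak solutions $\ue$. If
\begin{equation}\label{eq:H}
\sup_{s\in\R}\ \sgn(s)h(s)<\infty,
\end{equation}
then
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\ \sup_{t\in I}\|\ue(t)-u(t)\|_{L^p(\Qe)}=0
\end{equation}
for $p=1$. If $sh(s)\le0$ for all large $|s|$, then \eqref{eq:conv} holds for $p=2$. For arbitrary Lipschitz $h$, \eqref{eq:conv} holds for $p=1$ provided that
\begin{equation}\label{eq:UI}
\Pi_M:=\limsup_{\eps\to0}\int_I\int\big(\sgn(\ue)h(\ue)-M\big)_+\dmu\dd t\longrightarrow0\qquad\text{as }M\to\infty.
\end{equation}
\end{thm}

Condition \eqref{eq:H} covers all bounded and all nonincreasing $h$, and their sums. It cannot be dropped.

\begin{thm}[Necessity of the one-sided bound]\label{thm:sharp}
Let $d\ge2$, $f=0$, and let $h$ be Lipschitz with $h(s)\to\infty$ as $s\to\infty$. There are a constant $u_0$ and an admissible process with statistically connected $P$ such that, almost surely, on the domains (a),
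\[
\int_{\Qe}\ue(t)\longrightarrow\infty\qquad\text{as }\eps\to0,\text{ for every }t\in(0,T].
\]
For $A\equiv1$ and $h(s)=s$, the process can be chosen with finite intensity.
\end{thm}

By the symmetry $u\mapsto-u$, a monotone $h$ therefore gives convergence for all data and all processes of \cite{HJV} if and only if it satisfies \eqref{eq:H}.

\begin{rem}[Degenerate conductivity occurs]
Let $d=2$ and $r=1$. On each vertical line through a randomly shifted copy of $8\mathbb Z\times\{0\}$, independently, place a randomly shifted row of centers whose spacing is $2+16^{-k}$ with probability $2^{-k}$, $k\geq1$. The discs are disjoint, so Theorem \ref{thm:main} applies. Consider the field that is a multiple of $e_1$ on the strips of width $4^{-k}$ around the lines of type $k$, vanishes elsewhere, and has mean $e_1$. It is a stationary gradient, and its mean energy in $P$ is $O(2^{-k})$. Hence $\A e_1=0$.
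\end{rem}

\subsection{Example: Poisson point processes}

Let $r_c$ be the critical radius for the existence of an unbounded cluster.

\begin{thm}[The Poisson model]\label{thm:poisson}
Let $\X$ be a stationary Poisson process, let $r<r_c$, and let $\Qe$ be as in (a). Almost surely, the following holds under Assumption \ref{ass:data}.
\begin{enumerate}
\item If $d=2$, then \eqref{eq:conv} holds with $p=2$ for every Lipschitz $h$.
\item If $d\ge3$ and $\sgn(s)h(s)\le C(1+|s|)^\alpha$ for some $\alpha<1/2$, then \eqref{eq:conv} holds with $p=1$.
\item Let $d\ge3$, $A\equiv1$, $f\ge0$ and $\operatorname{ess\,inf}u_0>0$. Suppose that $h(s)\ge c\min\{s,s^{\alpha_d}\}$ for $s\ge0$, where $\alpha_d:=1-1/(1000d^2)$. Then, for all $t\in(0,T]$ and $M>0$,
\[
\big|\{x\in\Qe:\ue(t,x)\le M\}\big|\longrightarrow0\qquad\text{as }\eps\to0.
\]
\end{enumerate}
\end{thm}

Part 3 applies to $h(s)=s$, $f=0$, $u_0=1$, for which the homogenized solution is $e^{\sigma t/\theta}$. It holds however small the intensity is. We do not determine the exact growth exponent at which convergence breaks down for $d\ge3$.

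\section{Geometry of the perforations}\label{sec:geometry}

We use the ergodic theorem in the following form \cite[Chapter 12]{DVJ}. If $m$ is a stationary random measure on $(\Omega,\Prob)$ with finite intensity $\lambda$, then almost surely $\eps^dm(\cdot/\eps)$ converges vaguely to $\lambda$ times Lebesgue measure. It will be applied to countably many measures, none of which depends on the data.

Call $y$ \emph{singular} for $Y$ if it lies in the convex hull of $\{a\in Y:|a-y|=r\}$.

\begin{lem}[Regularity of the boundary]\label{lem:boundary}
Let $Y$ be locally finite.
\begin{enumerate}
\item The singular points form a locally finite set. Near every other boundary point, $\Xi Y$ is the subgraph of a Lipschitz function.
\item For every Borel set $K$, we have $\Hm^{d-1}(K\cap\partial\Xi Y)\le\frac dr|B_r(K)|$.
\item Let $S\in H^1(P_Y)\cap L^\infty$ have bounded support. Then $\int_{P_Y}\Div(SF)=\int_{\partial P_Y}SF\cdot\nu$ for every Lipschitz field $F$. Moreover, $\int_{P_Y}j\cdot\nabla S=0$ for every divergence free $j\in L^2_{\rm loc}(\R^d)^d$ that vanishes outside $P_Y$.
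\end{enumerate}
\end{lem}

\begin{proof}
1. A singular point is the center of the smallest ball containing some finite subset of $Y$, and this ball has radius $r$. This gives local finiteness. At a nonsingular boundary point $y$, there is a direction $e$ with $e\cdot(a-y)<0$ for all centers at distance $r$. Near $y$, each of these balls is a smooth subgraph in direction $e$, so their union is a Lipschitz subgraph.

2. The cone with apex $a$ over $K\cap\partial\Xi Y\cap\partial B_r(a)$ lies in the Voronoi cell of $a$. Its volume is $r/d$ times the area of its base. Sum over $a$.

3. Points have zero $H^1$-capacity since $d\ge2$. As $S$ is bounded, a cutoff reduces both claims to the case that $S$ vanishes near the singular points. By part 1, $S$ then extends to a compactly supported function in $H^1(\R^d)$, for which the claims are standard.
\end{proof}

\begin{lem}[Detours around clusters]\label{lem:detour}
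Suppose that all clusters of $\Xi Y$ are bounded. Let $x,y\notin\Xi Y$, and assume that no cluster meeting the segment $[x,y]$ encloses $x$ or $y$. Let $K$ be the union of $[x,y]$ and these clusters. Then every neighborhood of $K$ contains a path from $x$ to $y$ that avoids $\Xi Y$.

In particular, if $P_Y\ne\emptyset$, then $P_Y$ is connected and consists of the points outside $\Xi Y$ that no cluster encloses.
\end{lem}

\begin{proof}
Only finitely many clusters $C_1,\dots,C_k$ meet the segment. For small $s$, the connected open set $B_s(K)$ meets no other cluster. The closed sets $\R^d\setminus B_s(K),C_1,\dots,C_k$ are pairwise disjoint, and none of them separates $x$ from $y$. Hence their union does not separate $x$ from $y$. This is the Phragm\'en--Brouwer property, which follows from the Mayer--Vietoris sequence and $H_1(\R^d)=0$. For the last claim, note that points of $P_Y$ are not enclosed, and apply the first claim with $y\in P_Y$.
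\end{proof}

\begin{lem}[The deleted clusters are negligible]\label{lem:layer}
Almost surely,
\[
|\Qe\setminus\eps P|+\eps\Hm^{d-1}\big(\Gamma^\eps\,\triangle\,(Q\cap\eps\partial P)\big)\to0.
\]
In particular, $|\Qe|\to\theta|Q|$ and $\mu^\eps(Q)\to\sigma|Q|$.
\end{lem}

\begin{proof}
Only case (a) needs a proof. Let $Y_k(y)$ consist of the centers of the clusters contained in $B_k(y)$. Call $y$ \emph{$k$-good} if $P$ and $P_{Y_k(y)}$ coincide near $y$.

A nonsingular point $y$ has a neighborhood $O$ that meets at most one cluster and for which $O\setminus\Xi$ is connected or empty. By Lemma \ref{lem:detour}, $O\setminus\Xi$ lies in $P$ or is enclosed by a single cluster. So $y$ is $k$-good as soon as $B_k(y)$ contains these at most two clusters. Restrict the sum of Lebesgue measure and $\Hm^{d-1}|_{\partial\Xi}$ to the points that are not $k$-good. By dominated convergence, the intensity of this measure tends to zero as $k\to\infty$.

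If $y$ is $k$-good and has distance greater than $k+2r$ from $\R^d\setminus\eps^{-1}Q$, then $P\subset P_{Y^\eps}\subset P_{Y_k(y)}$. Thus $\Qe$ and $\eps P$ coincide near $\eps y$. The claim now follows from the ergodic theorem and $|\partial Q|=0$.
\end{proof}

\section{Averaging on a connected set}\label{sec:averaging}

We call a family of linear functionals $\lambda^\eps$ on $H^1(\Qe)\cap L^\infty(\Qe)$ \emph{negligible} if
\[
|\lambda^\eps(S)|\le o(1)\big(\|S\|_\infty+\|\nabla S\|_2\big)\qquad\text{as }\eps\to0,
\]
where $o(1)$ does not depend on $S$.

\begin{lem}[Averaging against bounded functions]\label{lem:avg}
Let $g\in L^1(\Omega)$ vanish outside $\G$. Almost surely, the functionals
\[
S\mapsto\int_{\Qe}Sg^\eps-\frac{\E g}\theta\int_{\Qe}S\qquad\text{and}\qquad S\mapsto\int S\dmu-\frac\sigma\theta\int_{\Qe}S
\]
are negligible.
\end{lem}

\begin{proof}
By Lemma \ref{lem:layer}, we may assume $\Qe=Q\cap\eps P$.

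1. \emph{Density of divergences.} Let $\zeta:=\min\{1,\dist(o,\R^d\setminus P)\}$. We claim that $g_0:=g-\theta^{-1}(\E g)\one_\G$ lies in the $L^1(\G)$-closure of $\{\Div(\zeta\psi):\psi\in\mathcal D^d\}$. Let $b\in L^\infty(\G)$ annihilate this space. For $\psi=e_i\int\chi(y)\eta(\tau_{-y}\omega)\dd y$, stationarity gives
\[
0=\E\big[b\Div(\zeta\psi)\big]=\E\Big[\eta\int_Pb(y)\,\partial_i(\zeta\chi)(y)\dd y\Big].
\]
Since $\eta$ is arbitrary, the inner integral vanishes almost surely for a countable dense set of $\chi$, and hence for all compactly supported Lipschitz $\chi$. Taking $\chi=\tilde\chi/\zeta$ with $\tilde\chi\in C_c^\infty(P)$, we get $\nabla b=0$ in $P$. As $P$ is connected, the realization of $b$ is constant on $P$. This constant is shift invariant, so it is deterministic. Thus $\E[bg_0]=0$, and the claim follows from the Hahn--Banach theorem.

2. \emph{Volume terms.} Let $F=\zeta\psi$, and let $\chi\in C_c^\infty(Q;[0,1])$. By Lemma \ref{lem:boundary},
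\[
\int_{\Qe}S\chi\,(\Div F)^\eps=-\eps\int_{\Qe}F^\eps\cdot\nabla(S\chi),
\]
which is negligible because $F$ is bounded. By the ergodic theorem, the upper limit of the norm of $S\mapsto\int Sg_0^\eps$ is therefore at most
\[
|Q|\,\E|g_0-\Div F|+\E|g_0|\int_Q(1-\chi).
\]
By Step 1, this can be made arbitrarily small.

3. \emph{Surface terms.} Let $a(y)$ be the center nearest to $y$, and let $d_1(y)\le d_2(y)$ be the distances to the two nearest centers. For $k\in\mathbb N$, put
\[
\vartheta_k:=\min\{1,k(d_2-d_1)\},\qquad F_k(y):=\vartheta_k(y)\frac{a(y)-y}{\max\{r,d_1(y)\}}.
\]
The field $F_k$ is stationary and bounded. It is uniformly Lipschitz on the Voronoi cells and vanishes on their boundaries, so it is Lipschitz. Almost everywhere on $\partial P$, we have $F_k\cdot\nu=\vartheta_k\uparrow1$. With $b_k:=\one_\G\Div F_k\in L^\infty(\Omega)$, Lemma \ref{lem:boundary} gives
\[
\int S\chi\,\vartheta_k^\eps\dmu=\int_{\Qe}S\chi\,b_k^\eps+\eps\int_{\Qe}F_k^\eps\cdot\nabla(S\chi).
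\]
Taking $S=1$ and $\eps\to0$ shows that $\sigma_k:=\E b_k$ is the intensity of $\vartheta_k\Hm^{d-1}|_{\partial P}$. Hence $\sigma_k\uparrow\sigma$. By Step 2 with $g=b_k$, the upper limit of the norm of the second functional is at most $2(\sigma-\sigma_k)|Q|+2\sigma\int_Q(1-\chi)$. This is again arbitrarily small.
\end{proof}

\section{The homogenized problem (Lemma \ref{lem:hom})}\label{sec:limit}

\begin{proof}[Proof of Lemma \ref{lem:hom}]
Write $(\cdot,\cdot)$ for the scalar product of $L^2(Q)$, and let $\mathfrak a(U,\phi):=\theta^{-1}(\A^{1/2}\nabla U,\A^{1/2}\nabla\phi)$. Given $g\in L^2(I\times Q)$, we first solve
\begin{equation}\label{eq:frozen}
(\partial_t\beta(U),\phi)+\mathfrak a(U,\phi)=(g,\phi)\quad\text{for all }\phi\in W,\qquad U(0)=\Phi(u_0).
\end{equation}
Take Galerkin spaces that contain $\Phi(u_0)$. Galerkin solutions $U_m$ exist because $\beta'$ is continuous, bounded and bounded away from zero. Testing with $\partial_tU_m$ bounds them in $H^1(I;L^2(Q))\cap L^\infty(I;W)$. Let $U$ and $u$ be weak limits of $U_m$ and $\beta(U_m)$ along a subsequence. We integrate the equation over $(0,t)$, test with $U_m(t)$ and integrate over $I$:
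\[
\int_I(\beta(U_m),U_m)+\frac12\mathfrak a\Big(\int_IU_m,\int_IU_m\Big)=\int_I\Big(u_0+\int_0^tg,\ U_m\Big).
\]
The limit equation gives the same identity for the pair $(u,U)$. Therefore $\limsup\int_I(\beta(U_m),U_m)\le\int_I(u,U)$. Since $\beta$ is strongly monotone, $U_m\to U$ in $L^2$ and $u=\beta(U)$.

Let $S_\delta(s):=\max\{-1,\min\{1,s/\delta\}\}$. Test \eqref{eq:frozen} with $u$. Also test the difference of two such equations with $S_\delta(U_1-U_2)$ and let $\delta\to0$. This yields
\[
\|u(t)\|_2\le\|u_0\|_2+\int_0^t\|g\|_2,\qquad\|u_1(t)-u_2(t)\|_1\le\int_0^t\|g_1-g_2\|_1.
\]
So the Picard iterates for $g=f+\frac\sigma\theta h(u)$ are bounded in $L^\infty(I;L^2(Q))$ and converge in $C(I;L^1(Q))$ to a fixed point. It is unique by Gronwall's lemma.

Finally, let $\tilde u$ be a weak solution as in the last claim, and let $U$ solve \eqref{eq:frozen} with $g=f+\frac\sigma\theta h(\tilde u)$. Subtract the time-integrated equations and test with $\Phi(\tilde u)-U$. We get $\int_I(\tilde u-\beta(U),\Phi(\tilde u)-U)\le0$, so $\tilde u=\beta(U)$ is the fixed point.
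\end{proof}

From now on, $U:=\Phi(u)$.

\begin{lem}[Smooth approximation]\label{lem:smooth}
There are $U_n\in C^\infty(I\times\overline Q)$ and $\xi_n\in C^\infty(I\times\overline Q)^d$, with $\xi_n=0$ near $I\times\partial Q$, such that $U_n\to U$ and $v_n:=\beta(U_n)\to u$ in $H^1(I;L^2(Q))$, and such that
\[
\A^{1/2}(\nabla U_n-\xi_n)\to0,\qquad R_n:=f+\frac\sigma\theta h(v_n)+\frac1\theta\Div(\A\xi_n)-\partial_tv_n\to0\qquad\text{in }L^2(I\times Q).
\]
\end{lem}

\begin{proof}
Choose $\xi\in L^2(I\times Q)^d$ with $\A^{1/2}\xi=\A^{1/2}\nabla U$ and extend it by zero. By \eqref{eq:homweak},
\[
\Div(\A\xi)=\one_Q\big(\theta\,\partial_tu-\theta f-\sigma h(u)\big)\qquad\text{in all of }\R^d.
\]
Split $U$ and $\xi$ by a finite partition of unity adapted to the Lipschitz charts of $Q$. In each boundary chart, translate the piece of $U$ outwards and the piece of $\xi$ inwards. Then mollify on a much smaller scale, in $x$ and, after even reflection, in $t$. Translation and mollification approximate the identity in $L^2$ and commute with the operators $\partial_t$, $\A^{1/2}\nabla$ and $\Div(\A\,\cdot)$. This gives $U_n$ and $\xi_n$. Finally, $\partial_tv_n=\beta'(U_n)\partial_tU_n\to\partial_tu$ in $L^2$, because $\beta'$ is bounded and continuous.
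\end{proof}

\section{Proof of the main theorem (Theorem \ref{thm:main})}\label{sec:proof}

\subsection{Convergence in $L^1$}

Since \eqref{eq:H} implies \eqref{eq:UI}, we assume \eqref{eq:UI}. We use parameters $\delta$, $n$ and $M$, and take the limits in the order $\eps\to0$, $M\to\infty$, $n\to\infty$, $\delta\to0$. The symbol $o(1)$ refers to $\eps\to0$ with the other parameters fixed, and it is uniform in $t$.

\medskip\noindent1. \emph{Truncated energy.} Let $T_M(s):=\max\{-M,\min\{M,s\}\}$. Testing \eqref{eq:weak} with $T_M(\ue)$ gives
\begin{equation}\label{eq:trunc}
\inf A\int_I\|\nabla T_M(\ue)\|_2^2\le M\Big(\|u_0\|_1+\int_I\|f\|_1+\int_I\int\big(\sgn(\ue)h(\ue)\big)_+\dmu\Big).
\end{equation}
By \eqref{eq:UI}, the right-hand side stays bounded as $\eps\to0$.

\medskip\noindent2. \emph{Two-scale expansion.} For $\psi_1,\dots,\psi_d\in\mathcal D$, put $U^\eps:=U_n+\eps\sum_i\psi_i^\eps\,\partial_iU_n$. Then $U^\eps\to U_n$ and $\partial_tU^\eps\to\partial_tU_n$ uniformly, and
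\[
\nabla U^\eps=\sum_i(e_i+\nabla\psi_i)^\eps\,\partial_iU_n+O(\eps)
\]
is uniformly bounded. By Lemma \ref{lem:layer} and the ergodic theorem,
\begin{align*}
\gamma_n&:=\limsup_{\eps\to0}\|\nabla U^\eps-\jj^\eps\xi_n\|_{L^2(I\times\Qe)}\\
&\le\sum_i\|\one_\G(e_i+\nabla\psi_i)-j_i\|_{L^2(\Omega)}\|\partial_iU_n\|_{L^2(I\times Q)}+\|\A^{1/2}(\nabla U_n-\xi_n)\|_{L^2(I\times Q)}.
\end{align*}
We choose the $\psi_i$, depending on $n$, from fixed sequences that approximate the $j_i$, in such a way that $\gamma_n\to0$.

\medskip\noindent3. \emph{Relative entropy.} For real $s$ and $z$, define
\[
E(s,z):=\int_{\beta(z)}^sS_\delta(\Phi(s')-z)\dd s',\qquad\mathfrak m_\delta(z):=\max_{|z'|\le\delta}|\beta'(z+z')-\beta'(z)|.
\]
The function $E$ is $C^1$, with
\[
\partial_sE=S_\delta(\Phi(s)-z),\qquad\partial_zE=-\int_0^{\Phi(s)-z}S_\delta'(z')\beta'(z+z')\dd z'.
\]
Consequently,
\begin{equation}\label{eq:E}
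|s-\beta(z)|-\frac\delta{\inf A}\le E(s,z)\le|s-\beta(z)|,\qquad|\partial_zE+\beta'(z)\partial_sE|\le\mathfrak m_\delta(z).
\end{equation}
Let $S:=S_\delta(\Phi(\ue)-U^\eps)\in L^2(I;V^\eps)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_{\Qe}E(\ue,U^\eps)=\langle\partial_t\ue,S\rangle+\int_{\Qe}\partial_zE(\ue,U^\eps)\,\partial_tU^\eps.
\]
Indeed, this is clear for mollifications of $\ue$ in time, and the corresponding functions $S$ converge weakly in $L^2(I;V^\eps)$. We insert \eqref{eq:weak} and \eqref{eq:E} and use $\nabla(\Phi(\ue)-U^\eps)\cdot\nabla S=\delta|\nabla S|^2$. This gives
\begin{equation}\label{eq:entropy}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int_{\Qe}E(\ue,U^\eps)+\delta\|\nabla S\|_2^2\le{}&-\int_{\Qe}\nabla U^\eps\cdot\nabla S+\int h(\ue)S\dmu\\
&+\int_{\Qe}(f-\partial_tv_n)S+\|\mathfrak m_\delta(U_n)\partial_tU_n\|_1+o(1).
\end{aligned}
\end{equation}

\medskip\noindent4. \emph{The diffusion term.} The columns of $\jj$ are divergence free, and $\xi_n$ vanishes near $\partial Q$. By Lemma \ref{lem:boundary}, $-\int\jj^\eps\xi_n\cdot\nabla S=\sum_i\int S\,j_i^\eps\cdot\nabla\xi_{n,i}$. We apply Lemma \ref{lem:avg} to the entries of $\jj$ and the bounded functions $S\,\partial_k\xi_{n,i}$. Since $\E\jj=\A$, we obtain
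\begin{equation}\label{eq:diff}
-\int_{\Qe}\nabla U^\eps\cdot\nabla S\le\frac1\theta\int_{\Qe}S\Div(\A\xi_n)+\|\nabla U^\eps-\jj^\eps\xi_n\|_2\|\nabla S\|_2+o(1)\big(1+\|\nabla S\|_2\big).
\end{equation}

\medskip\noindent5. \emph{The boundary term.} Let $L':=L_h+2$. If $M$ is large in terms of $n$ and $\delta$, and $\eps\le1$, then
\[
h(\ue)S\le h(v_n)S+L'|T_M(\ue)-v_n|+\big(\sgn(\ue)h(\ue)-M\big)_+.
\]
Where $|\ue|\le M$, this is the Lipschitz bound. Where $|\ue|>M$, we have $S=\sgn(\ue)$, and the first two terms on the right add up to at least $2(M-\sup|v_n|)-\sup|h(v_n)|\ge M$. These two terms are bounded functions, so Lemma \ref{lem:avg} applies to them. Using $|T_M(\ue)-v_n|\le|\ue-v_n|$, we get
\begin{equation}\label{eq:bdry}
\begin{aligned}
\int h(\ue)S\dmu\le{}&\frac\sigma\theta\int_{\Qe}h(v_n)S+\frac{L'\sigma}\theta\|\ue-v_n\|_1+\int\big(\sgn(\ue)h(\ue)-M\big)_+\dmu\\
&+o(1)\big(1+\|\nabla S\|_2+\|\nabla T_M(\ue)\|_2\big).
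\end{aligned}
\end{equation}

\medskip\noindent6. \emph{Conclusion.} Insert \eqref{eq:diff} and \eqref{eq:bdry} into \eqref{eq:entropy}. The volume integrals against $S$ add up to $\int R_nS$. The terms containing $\|\nabla S\|_2$ are absorbed by Young's inequality. We integrate in time and use \eqref{eq:trunc}, \eqref{eq:E} and Gronwall's lemma:
\begin{align*}
\limsup_{\eps\to0}\sup_{t\in I}\|\ue-v_n\|_1\le e^{L'\sigma T/\theta}\Big(&\frac{\delta|Q|}{\inf A}+\|u_0-v_n(0)\|_{L^1(Q)}+\frac{\gamma_n^2}{4\delta}+\Pi_M\\
&+\|R_n\|_{L^1(I\times Q)}+\|\mathfrak m_\delta(U_n)\partial_tU_n\|_{L^1(I\times Q)}\Big).
\end{align*}
Let $M\to\infty$ and then $n\to\infty$. Since $\mathfrak m_\delta$ is bounded and continuous, Lemma \ref{lem:smooth} gives
\[
\limsup_{\eps\to0}\sup_{t\in I}\|\ue-u\|_1\le C\big(\delta+\|\mathfrak m_\delta(U)\partial_tU\|_{L^1(I\times Q)}\big),
\]
with $C$ independent of $\delta$. The right-hand side tends to zero as $\delta\to0$, by dominated convergence.\qed

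\subsection{Convergence in $L^2$}

The next lemma completes the proof of Theorem \ref{thm:main}. Its second case will be used for the Poisson process.

\begin{lem}[Square integrability]\label{lem:L2}
The convergence \eqref{eq:conv} holds with $p=2$ if $sh(s)\le0$ for large $|s|$. It holds with $p=2$ for every Lipschitz $h$ if, for small $\eps$,
\begin{equation}\label{eq:trace}
\int\phi^2\dmu\le C\|\phi\|_2^2+\eps^{1/4}\|\nabla\phi\|_2^2\qquad\text{for all }\phi\in V^\eps.
\end{equation}
\end{lem}

\begin{proof}
Under \eqref{eq:trace}, testing with $\ue$ and Gronwall's lemma bound $\int_I\int|\ue|^2\dmu$, so \eqref{eq:UI} holds. Thus \eqref{eq:conv} holds with $p=1$ in both cases.

For $M\ge1$, define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(s)=\min\{1,s^2/M^2\}$. Then
\[
|\Psi'|\le|s|\Psi'',\qquad\tfrac1{12}s^2\Psi''\le\Psi\le s^2\Psi'',\qquad|(\sqrt\Psi)'|^2\le3\Psi''.
\]
Hence $|f\Psi'|\le f^2\Psi''+12\Psi$ and $h\Psi'\le C(\Psi+M^{-2})$, with $C$ independent of $M$. In the first case we even have $h\Psi'\le CM^{-2}$. Test with $\Psi'(\ue)$ and, in the second case, apply \eqref{eq:trace} to $\sqrt{\Psi(\ue)}$. For small $\eps$, Gronwall's lemma gives
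\[
\sup_{t\in I}\int_{\{|\ue|>M\}}|\ue|^2\le C\Big(\int_Q\Psi(u_0)+M^{-2}+\int_I\int_{\Qe}f^2\Psi''(\ue)\Big).
\]
We have $\Psi''(\ue)\le\min\{1,|\ue|/M\}$, and $\ue$ is bounded in $L^1$. So the right-hand side tends to zero as $M\to\infty$, uniformly in small $\eps$. Together with $u\in C(I;L^2(Q))$, this upgrades $p=1$ to $p=2$.
\end{proof}

\section{Necessity of the one-sided bound (Theorem \ref{thm:sharp})}\label{sec:sharp}

Replacing $(\eps,\X,h)$ by $(\eps r,\X/r,h/r)$, we may assume $r=1$. Write $y=(y',z)\in\R^{d-1}\times\R$.

\medskip\noindent1. \emph{The process.} For small $\delta>0$, consider two parallel plates of centers,
\[
Y_\delta:=\big\{(a',\pm(1+\delta)):a'\in\sqrt\delta\,\mathbb Z^{d-1},\ |a'|\le\tfrac12\big\}.
\]
At each site of a uniformly shifted copy of $8\mathbb Z^d$, independently, place a translate of $Y_{\delta_k}$ with probability $p_k$, for $k\ge k_0$. Otherwise leave the site empty. The numbers $\delta_k$ and $p_k$ are chosen below, and $k_0$ is large.

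This process is stationary and ergodic. Distances between centers are at most $1$ within a plate and greater than $2$ otherwise. So the process is admissible and has no singular points. The clusters are star-shaped, so $P=\R^d\setminus\Xi$. Let $H_i$ be the event that the line $\R e_i$ has distance greater than $3$ from all sites. Then $H_i\subset\G$, $\Prob(H_i)>0$, and $\one_{H_i}e_i$ is divergence free. Hence $\E[\one_{H_i}e_i\cdot\jj\xi]=\Prob(H_i)\xi_i$ for $\xi\in\R^d$. So $\jj\xi=0$ forces $\xi=0$, and $\A$ is positive definite.

The gap $\{y\notin\Xi Y_\delta:|y'|<\frac14,\ |z|<1\}$ has thickness between $2\delta$ and $C\delta$. On the gap, let $\phi$ be a fixed cutoff function of $y'$ with values in $[0,1]$, supported in $|y'|<\frac14$. Set $\phi=0$ elsewhere. For a gap of type $k$ in $\Qe$, the rescaled function satisfies
\begin{equation}\label{eq:gap}
c\delta_k\eps^d\le\|\phi\|_2^2\le C\delta_k\eps^d,\qquad\|\nabla\phi\|_2^2\le C\delta_k\eps^{d-2},\qquad\int\phi^2\dmu\ge c\eps^d.
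\end{equation}
Given $\eps$, define $k$ by $2^{-k-1}<\eps\le2^{-k}$. We will have $p_k2^{kd}\ge2^{k/2}$. For each $k$, there is a family of boundedly many cubes of side $c2^k$ such that every such $\eps^{-1}Q$ contains one of them. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $\Qe$ contains at least $cp_k\eps^{-d}$ gaps of type $k$ for all small $\eps$.

\medskip\noindent2. \emph{General $h$.} Choose a constant $u_0\ge1$ with $h\ge1$ on $[u_0,\infty)$. Testing with $(u_0-\ue)_+$, the trace inequality on the Lipschitz domain $\Qe$ and Gronwall's lemma show that $\ue\ge u_0$. Choose $M_k\ge1$ with $h\ge4^k$ on $[M_k,\infty)$, and put $p_k:=2^{-k}$ and $\delta_k:=8^{-k}M_k^{-2}$.

We test with $\phi^2/(\ue)^2$. Since $\nabla\ue\cdot\nabla(\phi^2/(\ue)^2)\le|\nabla\phi|^2$, we obtain
\[
\int_0^t\int\frac{h(\ue)}{(\ue)^2}\phi^2\dmu\le\|\phi\|_2^2+T\sup A\,\|\nabla\phi\|_2^2\le C\delta_k\eps^{d-2}.
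\]
So the set $\{\ue\le M_k\}$ has measure at most $C2^{-k}\eps^d$ with respect to $\phi^2\dmu\dd t$. By \eqref{eq:gap}, for small $\eps$ each gap of type $k$ contributes at least $ct4^k\eps^d$ to $\int_0^t\int h(\ue)\dmu$. Testing with $1$ gives $\int_{\Qe}\ue(t)\ge ct2^k\to\infty$.

\medskip\noindent3. \emph{The linear case.} Let $A\equiv1$, $h(s)=s$ and $u_0=1$. Take $\delta_k:=4^{-k}/k$ and $p_k:=2^{-k(d-1/2)}$. The intensity is at most $C\sum_kp_k\delta_k^{-(d-1)/2}<\infty$. Testing with $\phi^2/\ue$ gives, for small $\eps$,
\[
\frac{\mathrm d}{\mathrm dt}\int_{\Qe}\phi^2\log\ue\ge\int\phi^2\dmu-\|\nabla\phi\|_2^2\ge c\eps^d.
\]
By Jensen's inequality and \eqref{eq:gap}, $\int_{\Qe}\ue(t)\ge c\delta_k\eps^d\exp(ct/\delta_k)\to\infty$.\qed

\section{Example: Poisson point processes (Theorem \ref{thm:poisson})}\label{sec:poisson}

We use two known facts for $r<r_c$. First, the probability that a cluster of diameter at least $n$ meets $B_1(o)$ is at most $Ce^{-cn}$, see \cite{MR,DRT}. Second, $\theta>0$, see for instance \cite[Theorem 16]{HJV}. So Assumption \ref{ass:geo} holds. The radius of the smallest ball containing a tuple of points is homogeneous of degree one, so it equals $r$ only on a Lebesgue null set of tuples. By the Mecke formula \cite{LP}, there are almost surely no singular points, and $\Qe$ is Lipschitz.

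Throughout this section, $N$ is the power of two with $N/2<\eps^{-1}\le N$, and
\[
D:=\log^2N,\qquad\hat Q:=\eps^{-1}Q,\qquad\mathbb B_N:=B_{2R_0N}(o),\quad\text{where }Q\subset B_{R_0}(o).
\]
By the Borel--Cantelli lemma, almost surely and for large $N$,
\begin{equation}\label{eq:small}
\text{every cluster that meets }\mathbb B_N\text{ has diameter less than }D.
\end{equation}

\subsection{$d=2$: A trace inequality}

By Lemma \ref{lem:L2}, part 1 of Theorem \ref{thm:poisson} follows from \eqref{eq:trace}. To prove this inequality, we tile the plane by squares of side $L:=\log^3N$.

\begin{lem}[Typical configurations]\label{lem:typical}
Let $d=2$. There are $\rho\in(0,r/4]$ and $c>0$ such that, almost surely and for large $N$, the following holds in $\mathbb B_N$.
\begin{enumerate}
\item Every unit square contains at most $D$ centers.
\item Distinct centers satisfy $|a-b|\ge N^{-3}$ and $\big||a-b|-2r\big|\ge N^{-3}$.
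\item For every tile $K$, we have $|K^*|\ge cL^2$. Here $K^*$ is the set of $y\in K$ with $\dist(y,\Xi)\ge\rho$ that are joined to $\partial B_D(y)$ outside $\Xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements fail with probability $O(1/N)$, by Poisson tail bounds and the Mecke formula. Choose $\rho$ with $\theta':=\Prob(o\in P,\ \dist(o,\Xi)\ge\rho)>0$. A tile contains at least $c(L/D)^2$ squares of side $D$ at mutual distance at least $3D$. The fractions of these squares covered by $K^*$ are independent and have mean at least $\theta'$. By Hoeffding's inequality, the third statement fails with probability at most $CN^2\exp(-c\log^2N)$. These bounds are summable over the powers of two.
\end{proof}

\begin{thm}[Trace inequality in the plane]
Let $d=2$. Almost surely, \eqref{eq:trace} holds for all small $\eps$.
\end{thm}

\begin{proof}
We work in microscopic variables, with $Y:=Y^\eps$ and $\Gamma:=\eps^{-1}\Gamma^\eps$. Note that $\Xi Y$ has distance greater than $r$ from $\R^2\setminus\hat Q$. By density, let $\phi$ be smooth up to the boundary of $\hat Q\cap P_Y$. Fix a tile $K$ that meets $\Gamma$. For a large constant $C_0$, put
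\[
K^+:=B_{C_0L}(K)\cap\hat Q\cap P_Y,\qquad\mathcal E:=\int_{K^+}|\nabla\phi|^2.
\]
We will show that
\begin{equation}\label{eq:local}
\int_{\Gamma\cap K}\phi^2\le C\int_{K^+}\phi^2+N^{3/2}(\log N)^C\,\mathcal E.
\end{equation}
The sets $K^+$ have bounded overlap. Summing and rescaling then gives \eqref{eq:trace}, since $\eps^2N^{3/2}(\log N)^C\le\eps^{1/4}$ for small $\eps$.

\medskip\noindent1. \emph{Local means.} Let $\kappa(y):=\min\{\rho,\dist(y,\Xi Y)\}$. Let $m(y)$ be the mean of $\phi$ over $B_{\kappa(y)/2}(y)$, and let $e(y)$ be the integral of $|\nabla\phi|^2$ over this disc. All discs used below lie in $K^+$. Since $\kappa$ is $1$-Lipschitz, the derivative of $m$ along a segment is at most $C\sqrt e/\kappa$. Moreover,
\begin{equation}\label{eq:whitney}
x\in B_{\kappa(y)/2}(y)\quad\Longrightarrow\quad|x-y|\le\kappa(x)\le\tfrac32\kappa(y).
\end{equation}
By Fubini's theorem, $\int_\Sigma e/\kappa\le3\mathcal E$ for a segment $\Sigma$. The Cauchy--Schwarz inequality gives
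\begin{equation}\label{eq:osc}
\Big(\operatorname*{osc}_\Sigma m\Big)^2\le C\mathcal E\int_\Sigma\frac1\kappa.
\end{equation}

\medskip\noindent2. \emph{Leaving the boundary.} Let $\mathcal V$ be the union of the edges of the Voronoi tessellation of $Y$. Move $y\in\overline{P_Y}$ radially away from its nearest center until it first lies in $\mathcal V\cup\{\kappa=\rho\}$, and call the endpoint $\pi y$. The map $\pi$ moves points by at most $\rho$ and maps $P_Y$ into itself. It is continuous, because the Voronoi cells are convex and $\pi$ is the identity on their boundaries.

Let $x\in\Gamma\cap K$ lie on exactly one circle, with center $a$. This excludes only finitely many points. Put $n(x):=(x-a)/r$. For $0<s<\kappa(\pi x)$, we have $\kappa(x+sn(x))=s$. On this range, the map $(x,s)\mapsto x+sn(x)$ is injective with Jacobian at least one. By Step 1, \eqref{eq:whitney} and Fubini's theorem,
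\begin{equation}\label{eq:radial}
\int_{\Gamma\cap K}|\phi(x)-m(\pi x)|^2\le C\int_{\Gamma\cap K}\int_0^{\kappa(\pi x)}\frac{e(x+sn(x))}{s^2}\dd s\le C\mathcal E.
\end{equation}
Put $\kappa_x:=\min\{\kappa(\pi x),N^{-3}/2\}$. If $\kappa(\pi x)<\rho$, then $2\kappa(\pi x)\ge|x-b|-r>0$, where $b\ne a$ is another nearest center of $\pi x$. With $\varphi$ the angle between $x-a$ and $b-a$,
\[
|x-b|^2-r^2=|a-b|\big(|a-b|-2r\cos\varphi\big).
\]
The integral $\int_0^{2\pi}\log_+(1/|s-\cos\varphi|)\dd\varphi$ is bounded uniformly in $s$. Summing over the pairs $a,b$ and using Lemma \ref{lem:typical}, we find
\begin{equation}\label{eq:log}
\int_{\Gamma\cap K}\log(1/\kappa_x)\le(\log N)^C.
\end{equation}

\medskip\noindent3. \emph{A path into the bulk.} By the uniform cone property of $Q$, there is a tile $K_1$ within distance $CL$ of $K$ such that
\[
\big(\hat Q\cap B_r(K)\big)+s(K_1-K)\subset\hat Q\qquad\text{for }0\le s\le1.
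\]
Let $y\in K_1^*$. Since $B_r(x)\subset\hat Q$, the segment $[x,y]$ has distance at least $r$ from $\R^2\setminus\hat Q$. By \eqref{eq:small}, no cluster of $\Xi Y$ encloses $y$, so $y\in P_Y$. Apply Lemma \ref{lem:detour} to $[\pi x,y]$ and map the resulting path by $\pi$. The image contains a simple arc $\gamma$ from $\pi x$ to $\pi y=y$. This arc lies in $P_Y\cap(\mathcal V\cup\{\kappa=\rho\})$. It stays within distance $CL$ of $K$, and at distance greater than $r-3\rho\ge\rho$ from $\R^2\setminus\hat Q$.

We claim that $\kappa\ge\kappa_x$ on $\gamma$. Otherwise, $\kappa$ attains its minimum on $\gamma$ at an interior point $q$, with $\kappa(q)<N^{-3}/2$. Near $q$, the arc lies in $\mathcal V$ and leaves $q$ along two different half-edges. The nearest centers of $q$ divide a circle around $q$ into arcs, and the half-edges point towards the midpoints of these arcs. If such an arc is shorter than a half circle, then $\kappa$ strictly decreases along its half-edge. So two of the arcs are half circles. Thus $q$ is the midpoint of two centers at distance $2r+2\kappa(q)$, which contradicts Lemma \ref{lem:typical}.

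\medskip\noindent4. \emph{Oscillation along the path.} Cover $\gamma\cap\{\kappa=\rho\}$ by $CL^2$ squares of diameter $\rho/2$. By \eqref{eq:osc}, the oscillation of $m$ on each of these pieces is at most $C\sqrt{\mathcal E}$.

The rest of $\gamma$ lies in $\mathcal V\cap\{\kappa_x\le\kappa<\rho\}$. Each Voronoi edge meets this set in at most two segments, and at most $(\log N)^C$ of these segments meet $\gamma$. Let $\Sigma$ be one of them, on the bisector of $a$ and $b$. Let $s$ be the arclength measured from $(a+b)/2$, and put $\lambda:=|a-b|^2/4-r^2$. Then $|\lambda|\ge cN^{-3}$, and on $\Sigma$
\[
|s|\le2r,\qquad\kappa\ge\max\Big\{\kappa_x,\frac{s^2+\lambda}{3r}\Big\}.
\]
If $\lambda>0$, then $\int_\Sigma1/\kappa\le C\lambda^{-1/2}$. If $\lambda<0$, then $s^2+\lambda\ge|\lambda|^{1/2}(|s|-|\lambda|^{1/2})>0$ on $\Sigma$, so $\int_\Sigma1/\kappa\le C|\lambda|^{-1/2}\log(1/\kappa_x)$.

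The interval $m(\gamma)$ is covered by the images of all these pieces. Its length is therefore at most the sum of their oscillations, and \eqref{eq:osc} yields
\begin{equation}\label{eq:path}
|m(\pi x)-m(y)|^2\le N^{3/2}(\log N)^C\log(1/\kappa_x)\,\mathcal E.
\end{equation}

\medskip\noindent5. \emph{Conclusion.} We have $\phi(x)^2\le3|\phi(x)-m(\pi x)|^2+3|m(\pi x)-m(y)|^2+3m(y)^2$. Average over $y\in K_1^*$ and integrate over $x\in\Gamma\cap K$. The first two terms are controlled by \eqref{eq:radial}, \eqref{eq:log} and \eqref{eq:path}. For the third, $\int_{K_1^*}m^2\le\int_{K^+}\phi^2$, and $\Hm^1(\Gamma\cap K)\le CL^2\le C|K_1^*|$ by Lemmas \ref{lem:boundary} and \ref{lem:typical}. This proves \eqref{eq:local}.
\end{proof}

\subsection{Sublinear production}

\begin{proof}[Proof of Theorem \ref{thm:poisson}, part 2]
For $y\in\partial\Xi$ on the sphere around $a$, let $\varrho(y)$ be the largest $s\le r/2$ such that $a$ is a nearest center of $y+s(y-a)/r$. These radial segments are disjoint. Integrating along them gives
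\begin{equation}\label{eq:weighted}
\int\varrho^\eps\phi\dmu\le\int_{\Qe}\big(\phi+\eps r|\nabla\phi|\big)\qquad\text{for }0\le\phi\in H^1(\Qe).
\end{equation}
For $s\le r/2$, the inequality $\varrho(y)<s$ requires a center in $B_{r+s}(y+s(y-a)/r)\setminus B_r(y)$, a set of volume $O(s)$. By the Mecke formula and the ergodic theorem, $\int(\varrho^\eps)^{-q}\dmu$ therefore stays bounded for every $q\in(0,1)$.

Fix $\max\{\alpha,0\}<\alpha'<\gamma/2<1/2$ and put $v:=1+|\ue|$. Testing with $\sgn(\ue)(1-v^{\gamma-1})$ gives
\[
\int_{\Qe}v(t)+\int_0^t\int_{\Qe}v^{\gamma-2}|\nabla v|^2\le C+C\int_0^t\int v^{\alpha'}\dmu.
\]
We have $v^{\alpha'}\le\varrho^\eps v^\gamma+(\varrho^\eps)^{-q}$ with $q=\alpha'/(\gamma-\alpha')<1$, and $|\nabla v^\gamma|\le v+v^{\gamma-2}|\nabla v|^2$. So \eqref{eq:weighted} yields
\[
\int v^{\alpha'}\dmu\le C+C\int_{\Qe}v+\eps r\int_{\Qe}v^{\gamma-2}|\nabla v|^2.
\]
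For small $\eps$, Gronwall's lemma now bounds $\int_I\int v^{\alpha'}\dmu$. Since $\alpha'>\alpha$, condition \eqref{eq:UI} holds and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{$d\ge3$: Traps and a subsolution}

As in Section \ref{sec:sharp}, we may assume $r=1$. All statements below are for large $N$. Put
\[
\bar w:=N^{-29/20},\qquad\ell:=N^{-1/(200d)},\qquad\Lambda:=\eps^2\ell^{-1/2}.
\]

\begin{defn}[Trap]
A \emph{trap} is a set of centers $a_0,\dots,a_d$ with the following properties, for some $w\in[\bar w,2\bar w]$ and in suitable Cartesian coordinates $y=(y',z)$.
\begin{enumerate}
\item For $i\ge1$, we have $a_i=(a_i',0)$ and $|a_i|^2=1+w$. Moreover, $\max_{i\ge1}a_i'\cdot y'\ge|y'|/d$ for all $y'$.
\item $|a_0-(0,1+2\ell)|<\ell/2$.
\end{enumerate}
The \emph{exit point} of the trap is $y_*:=(0,-4)$.
\end{defn}

The balls around $a_1,\dots,a_d$ leave a thin channel along the $z$-axis, with its neck at $z=0$. The ball around $a_0$ closes the channel at height about $2\ell$.

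\begin{lem}[Subsolution]\label{lem:sub}
Let $O$ be the complement of the $d+1$ closed balls of a trap, with outer normal $\nu$. There is $\Theta\in C^{1,1}(\overline O)$, supported in $\{|y|<7\}$, such that
\[
0\le\Theta\le24,\qquad\Delta\Theta\ge\Lambda\Theta\ \text{ in }O,\qquad\partial_\nu\Theta\le C\eps^2\sqrt\ell\,\Theta\ \text{ on }\partial O,\qquad\Theta\ge cw^{d-3/2}\ \text{ on }B_1(y_*).
\]
The constants depend only on $d$.
\end{lem}

\begin{proof}
1. \emph{The cavity.} Points of $\overline O$ satisfy $2a_i'\cdot y'\le|y|^2+w$ for $i\ge1$. Hence
\begin{equation}\label{eq:channel}
y\in\overline O,\quad|y'|\le1/d\qquad\Longrightarrow\qquad|y'|\le d(z^2+w).
\end{equation}
Let $O_+:=\{y\in\overline O:|y'|<1/d,\ 0\le z<3\ell\}$. By \eqref{eq:channel} and the position of $a_0$, the set $\overline O$ meets neither the side nor the top of this cylinder. The ball around $a_0$ lies in $\{z>\ell\}$.

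\medskip\noindent2. \emph{An adapted coordinate.} We use a reparametrization of the angle in toroidal coordinates. Put
\[
p:=w-|y|^2,\qquad R:=\sqrt{p^2+4wz^2},\qquad Z:=\frac{2wz}{p+R}.
\]
The function $Z$ is smooth outside $\{z=0,\ |y|^2\ge w\}$ and has the sign of $z$. It satisfies $zZ^2+pZ-wz=0$ and $R=2zZ+p$. From this we get
\begin{equation}\label{eq:Z}
RZ=z(w+Z^2),\qquad(Z-z)(zZ+w)=|y'|^2Z,\qquad R\nabla Z=2Zy+(w-Z^2)e_d.
\end{equation}
The second identity gives $|z|\le|Z|$. Together with \eqref{eq:channel}, it also gives $z\ge\frac9{10}Z$ on $O_+$.

The vector $2Zy+(w-Z^2)e_d$ has length $w+Z^2$. Its scalar product with $y-Ze_d$ is $(Z-z)(w+Z^2)$. Taking the divergence of the third identity and using $\nabla R=2z\nabla Z+2Ze_d-2y$, we find
\[
R\Delta Z=2dZ-2z|\nabla Z|^2+4(y-Ze_d)\cdot\nabla Z.
\]
Therefore, for $z\ne0$,
\begin{equation}\label{eq:lap}
|\nabla Z|=\frac Zz\ge1,\qquad\Delta Z=|\nabla Z|^2\,\frac{2\big(Z+(d-2)z\big)}{w+Z^2}.
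\end{equation}
On the sphere around $a_i$ with $i\ge1$, we have $\nu=a_i-y$ and $2a_i\cdot y=|y|^2+w$. Thus
\begin{equation}\label{eq:neumann}
R\,\partial_\nu Z=pZ-(w-Z^2)z=0.
\end{equation}

\medskip\noindent3. \emph{The profile.} Let $\varpi(s):=(1+s^2/w)^{d-1}$ for $s\le0$, and $\varpi(s):=(1+s^2/w)^{19/10}$ for $s\ge0$. Define
\[
J(s):=w^{-1/2}\min\{6,(s+6)_+\}+24\Lambda\int_0^{s_+}\varpi,\qquad G(s):=\int_{-\infty}^s\frac J\varpi.
\]
The function $G$ is nondecreasing and locally $C^{1,1}$, and it vanishes for $s\le-6$. Since $\varpi$ increases on $[0,\infty)$,
\begin{equation}\label{eq:Gprime}
G'(s)\le\frac6{\sqrt w\,\varpi(s)}+24\Lambda s_+.
\end{equation}
So $G\le6\pi+12\Lambda\le24$ on $(-\infty,1]$. On $(-6,0)$, we have $\varpi G\le36w^{-1/2}$, because $\varpi$ decreases there. As $\Lambda\le1/36$, these two bounds give
\begin{equation}\label{eq:ode}
(\varpi G')'=J'\ge\Lambda\varpi G\qquad\text{almost everywhere on }(-\infty,1].
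\end{equation}
Integrating over $(-\sqrt w,0)$ and over $(-6,-5)$ shows that $G(0)\ge c$ and $G(-5)\ge cw^{d-3/2}$.

\medskip\noindent4. \emph{Verification.} Set $\Theta:=G(Z)$ on $O_+\cup(\overline O\cap\{z<0\})$, and $\Theta:=0$ on the rest of $\overline O$. For $z<0$ and $s>0$, the quadratic equation for $Z$ shows that
\[
Z>-s\quad\Longleftrightarrow\quad|y|^2<w+|z|(s-w/s).
\]
Hence $Z>-5$ on $B_1(y_*)$, and $\Theta$ is supported in $\{|y|<7\}$. Also, $\Theta$ vanishes near $\{z=0,\ |y'|\ge1/d\}$. The other points of $\overline O\cap\{z=0\}$ have $|y'|\le dw<\sqrt w$, and $Z$ is smooth near them. So $\Theta\in C^{1,1}(\overline O)$. Since $Z\le4\ell$ on $O_+$, we have $\Theta\le24$.

For $z<0$, we have $Z+(d-2)z\ge(d-1)Z$. On $O_+$, we have $Z+(d-2)z\ge\frac{19}{10}Z$, because $d\ge3$. By \eqref{eq:lap} and \eqref{eq:ode},
\[
\Delta\Theta\ge|\nabla Z|^2\Big(G''+\frac{\varpi'}\varpi G'\Big)(Z)\ge\Lambda\Theta.
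\]
By \eqref{eq:neumann}, $\partial_\nu\Theta$ vanishes except on the part of the sphere around $a_0$ that lies in $O_+$. There $\ell\le Z\le4\ell$, $|\nabla Z|\le2$ and $\Theta\ge c$. By \eqref{eq:Gprime},
\[
|\nabla\Theta|\le C\big(w^{7/5}\ell^{-19/5}+\Lambda\ell\big)\le C\big(N^{-2.02}+\eps^2\sqrt\ell\big)\le C\eps^2\sqrt\ell.\qedhere
\]
\end{proof}

\subsection{$d\ge3$: Divergence of the solutions}

\begin{proof}[Proof of Theorem \ref{thm:poisson}, part 3]
Fix a rational $\rho\in(0,1)$ with $1+\rho<r_c$. Let $\Xi^\rho$, $P^\rho$ and $\theta^\rho>0$ refer to the radius $1+\rho$. We may assume that \eqref{eq:small} also holds for $\Xi^\rho$. Fix an open set $Q'\Subset Q$ with $|\partial Q'|=0$. We now tile $\R^d$ by cubes of side $L:=N^{59/(40d)}$, and consider the tiles $K$ that meet $\eps^{-1}Q'$. Let $3K\subset\hat Q$ be the concentric cube of side $3L$. By \eqref{eq:small}, all clusters meeting $3K$ are kept in $Y^\eps$.

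\medskip\noindent1. \emph{Every tile contains a trap.} For $x\in\R^d$, consider two independent events.
\begin{itemize}
\item $\X\cap B_{10}(x)$ is a trap whose origin lies in $B_1(x)$.
\item $\partial B_7(x)$ is joined to $\partial B_{2D}(x)$ by a path that avoids the closed balls of radius $1+\rho$ around $\X\setminus B_{10}(x)$.
\end{itemize}
The second event has probability at least $\theta^\rho$. For the first, let $a_1,\dots,a_d$ vary near the vertices of a regular $(d-1)$-simplex with center $x$ and circumradius $1$. Its inradius is $1/(d-1)>1/d$. The squared circumradius is a smooth function of the vertices, and by homogeneity its gradient does not vanish. So the tuples with the first property of a trap have measure at least $c\bar w$. Given such a tuple, $a_0$ may range over a ball of volume $c\ell^d$. Hence both events occur with probability at least $c\bar w\ell^d=cN^{-1.455}$.

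The middle half of $K$ contains $c(L/D)^d=cN^{1.475}D^{-d}$ points $x$ at mutual distance at least $5D$, and their events are independent. By the Borel--Cantelli lemma, almost surely and for large $N$, both events occur for one such $x$ in every tile in $\mathbb B_N$.

The sphere $\partial B_7(x)$ then avoids $\Xi^\rho$. So does the segment that leads from the exit point $y_*$ to this sphere in direction $-e_d$. Thus $y_*$ is joined to $\partial B_{2D}(x)$ outside $\Xi^\rho$, and no cluster of $\Xi^\rho$ with diameter less than $D$ encloses it.

\medskip\noindent2. \emph{The solution is large near the exit points.} For such a trap, put
\[
\underline u(s,x):=b(s)\Theta(x/\eps),\qquad b(s):=\min\Big\{\frac{\operatorname{ess\,inf}u_0}{24}\,e^{s/\sqrt\ell},\ N^{2d}\Big\}.
\]
No other ball meets the support of $\Theta$. By Lemma \ref{lem:sub}, $\partial_s\underline u\le\Delta\underline u$ in $\Qe$ and $\underline u(0)\le u_0$. Since $0\le\underline u\le24N^{2d}$, the hypothesis on $h$ gives $h(\underline u)\ge cN^{-1/(500d)}\underline u$. Therefore
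\[
\partial_\nu\underline u\le C\eps N^{-1/(400d)}\underline u\le\eps h(\underline u)\qquad\text{on }\Gamma^\eps.
\]
Test the difference of the equations with $(\underline u-\ue)_+$. The trace inequality on the fixed Lipschitz domain $\Qe$ and Gronwall's lemma give $\ue\ge\underline u\ge0$. For fixed $t>0$ and large $N$, it follows that
\begin{equation}\label{eq:large}
\ue\ge cN^{2d}w^{d-3/2}\ge N\qquad\text{on }[t/2,t]\times\eps B_1(y_*).
\end{equation}

\medskip\noindent3. \emph{Large values spread.} Let $v:=1/(1+\ue)$. Test with $-(1+\ue)^{-2}$ and use $f\ge0$ and $h(\ue)\ge0$. This shows that
\begin{equation}\label{eq:v}
s\mapsto\int_{\Qe}v(s)\ \text{ is nonincreasing},\qquad\int_I\|\nabla v\|_2^2\le|Q|.
\end{equation}
Fix a time in $[t/2,t]$ and pass to microscopic variables. For $y\in P^\rho$, let $m(y)$ be the mean of $v$ over $B_\rho(y)\subset P$. By Lemma \ref{lem:detour}, every $y\in K\cap P^\rho$ is joined to the exit point $y_*$ of $K$ by a path in $P^\rho$ that stays within distance $D+1$ of $[y,y_*]$.

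Cover this path by $CLD^{d-1}$ grid cubes $q$ of diameter $\rho$. For two points of the path in the same cube, the balls of radius $\rho$ overlap in a set of volume at least $c$. By the Poincar\'e inequality on these balls, the squared difference of the two means is at most $C\int_{B_\rho(q)\cap P}|\nabla v|^2$. Summing the oscillations and using the Cauchy--Schwarz inequality, we get
\[
|m(y)-m(y_*)|^2\le CLD^{d-1}\int_{3K\cap P}|\nabla v|^2.
\]
Moreover, $\int_{K\cap P^\rho}|v-m|^2\le C\int_{3K\cap P}|\nabla v|^2$, and $m(y_*)\le1/N$ by \eqref{eq:large}. We integrate over $y$, sum over the tiles and rescale:
\[
\int_{Q'\cap\eps P^\rho}v^2\le C\eps^2L^{d+1}D^{d-1}\|\nabla v\|_2^2+CN^{-2}.
\]
For $d\ge3$, we have $L^{d+1}\le N^{59/30}$, so $\eps^2L^{d+1}D^{d-1}\to0$. Since $v\le1$, it follows from \eqref{eq:v}, Lemma \ref{lem:layer} and the ergodic theorem that
\begin{equation}\label{eq:final}
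\limsup_{\eps\to0}\int_{\Qe}v(t)\le\limsup_{\eps\to0}\frac2t\int_{t/2}^t\int_{\Qe}v\le\theta|Q|-\theta^\rho|Q'|.
\end{equation}

\medskip\noindent4. \emph{Conclusion.} We have $\theta^\rho\uparrow\theta$ as $\rho\downarrow0$. Indeed, fix one value $\rho_0$. If $o\in P$, then $o$ is joined within $P$ to a point of $P^{\rho_0}$. This path has positive distance from $\Xi$, so $o\in P^\rho$ for small $\rho$. Letting $\rho\downarrow0$ and $Q'\uparrow Q$ in \eqref{eq:final}, we obtain $\int_{\Qe}(1+\ue(t))^{-1}\to0$, which is the claim.
\end{proof}

\end{document}
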